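\documentclass[11pt]{article}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{cite}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bO}{\bm{\Omega}}
\newcommand{\bt}{\bm{\theta}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\dpb}[2]{[\![#1\,,#2]\!]}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
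\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\title{\bf Particle actions and the universal Bargmann extension\\ on galilean spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We classify the actions for a free particle on a homogeneous kinematical spacetime of galilean type that transform in a finite-dimensional representation of the kinematical group. Invariant actions, and the homothetic action known for the torsional spacetimes, form the one-dimensional case. In every dimension and for every invariant connection, we show that such families of actions correspond bijectively to the abelian extensions of the kinematical algebra generated by a new bracket between translations and boosts. Each extension is realized by conserved charges. All of them, including the non-central Bargmann extension, are quotients of one explicit infinite tower. It follows that in two or more space dimensions the Bateman--Caldirola--Kanai action is the only homothetic one. We also settle the two low dimensional cases in which no charge algebra was known; in one of them the mass is a complex number. Finally, we determine when a geodesic particle is elementary in the sense of Souriau.
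\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The mass of a nonrelativistic particle enters its symmetry algebra indirectly. A boost changes the free Lagrangian by a total derivative, and as a result the Noether charges obey $\{P_a,B_b\}=m\delta_{ab}$, even though translations and boosts commute on spacetime. This is the Bargmann extension of the Galilei algebra \cite{Bargmann,LL}.

Galilei spacetime is only one of the spatially isotropic homogeneous spacetimes of galilean type, which were classified in \cite{FP} and whose invariant connections were found in \cite{FGP1}. In $d$ space dimensions there is a family $\cM_{(\alpha,\beta)}$, with curvature $\alpha$ and torsion $\beta$. We call its members \emph{ordinary}. For $d=2$ there is a further two-parameter family, named S12 in \cite{FP}, whose members we call \emph{exotic}.\footnote{This is unrelated to the `exotic' central charge of the planar Galilei algebra.}

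Figueroa-O'Farrill, G\"ormez and Van den Bleeken \cite{FGV} showed that geodesic motion on $\cM_{(\alpha,\beta)}$ is damped harmonic motion. It follows from the Bateman--Caldirola--Kanai (BCK) Lagrangian
\begin{equation}\label{BCK}
L=\tfrac{m}{2}\,e^{\beta t}\left(\dot x^a\dot x^a-\alpha\, x^ax^a\right),
\end{equation}
which is homothetic: time translations multiply it by a constant. Under a modified Poisson bracket its charges generate a one-dimensional extension of the kinematical algebra $\fk$, with
\begin{equation}\label{barg}
[P_a,B_b]=\delta_{ab}M,\qquad [H,M]=\beta M .
\end{equation}
These algebras also describe ambient spacetimes of one dimension more \cite{FGP2,Morand}. Conservation laws for scaling symmetries have been studied more generally in \cite{BG,RS}.

The construction of \cite{FGV} starts from one chosen Lagrangian, and it does not reach all galilean spacetimes. On the exotic ones, time translations mix inequivalent Lagrangians, and finding charges and a bracket for such symmetries was posed as an open problem in \cite[Appendix~C]{FGV}. The construction also fails for $d=1$ and $\alpha=0\neq\beta$ when the connection exerts a constant force.

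Here we allow any finite number of Lagrangians to mix, and we determine everything that can occur. By an \emph{action} we mean a smooth Lagrangian $L(t,x,\dot x)$, defined for all values of its arguments and taken modulo total derivatives, which has every geodesic among its extremals. Actions form a vector space on which the kinematical group $\cK$ acts. A \emph{covariant family} is a finite-dimensional $\cK$-stable subspace. On the algebraic side, an \emph{extension of Bargmann type} is a Lie algebra $\hat\fk=\fk\oplus U$, with $U$ a finite-dimensional abelian ideal, in which all brackets of $\fk$ are unchanged except for the $[P_a,B_b]$, and these lie in $U$ and generate it as an ideal. We identify two extensions if they are related by an isomorphism that is the identity on $\fk$. Our results are the following.

\begin{itemize}
\item[\textbf{(A)}] On every galilean spacetime, for every $d\geq1$ and every invariant connection, a covariant family provides conserved charges for all of $\fk$. They close into an extension of Bargmann type. This gives a bijection between covariant families and extensions of Bargmann type.

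\item[\textbf{(B)}] These extensions are exactly the quotients of an explicit algebra $\fk_\infty=\fk\oplus\fm$, given in \eqref{tower} and \eqref{towerC}, by ideals of finite codimension contained in $\fm$. Unless $d=1$ and $\alpha=0$, the corresponding Lagrangians can be taken polynomial in $x$ and $\dot x$. On an exotic spacetime the families are labelled by Young diagrams. For $d\geq3$ there is a similar discrete list on every torsional AdS spacetime and on all but countably many torsional dS spacetimes.

\item[\textbf{(C)}] For $d\geq2$, the only nonzero homothetic actions on an ordinary spacetime are the BCK actions. An exotic spacetime has none. Instead it has a unique smallest nonzero family, whose charge algebra is a Bargmann extension with a complex mass.

\item[\textbf{(D)}] Every extension of Bargmann type acts on an Eisenhart lift, and is realized by the usual Poisson bracket once the masses are made dynamical. The space of geodesics is a homogeneous symplectic manifold of $\cK$ only on the ordinary spacetimes with $\beta=0$. For $\beta\neq0$, adjoining the mass and its conjugate variable turns it into a coadjoint orbit of the extended group.
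\end{itemize}

The charge algebra of \cite{FGV} is the case of (A) in which the family is spanned by \eqref{BCK}. Both cases left open there are covered by (A) as well. Statement (D) answers, for galilean spacetimes, the question in \cite{FGV} of whether geodesic particles are elementary in the sense of Souriau \cite{Souriau}.

Several ingredients are due to others. The relation between \emph{central} extensions and Lagrangians that are invariant up to a total derivative, including uniqueness in the Galilei case, goes back to L\'evy-Leblond \cite{LL}; see also \cite{KS}. The description of Lagrangians by two-forms belongs to the inverse problem of the calculus of variations \cite{Henneaux,CPT}. Vector-valued symplectic forms are familiar from \cite{Gunther}. For the Galilei algebra, infinite sequences of tensorial extensions were constructed algebraically in \cite{BonGom,GKP}, and two of our lowest generators correspond to $Z_{(ab)}$ and $Y_{(abc)}$ of \cite{BonGom}. Results (A) and (B) identify the extensions that are charge algebras of free particle actions, with curvature and torsion included.

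Our classification concerns classical particles without spin and first-order Lagrangians. It would be interesting to include spin or higher derivatives, and to quantize the higher members of the tower.

The plan is as follows. Section~\ref{sec:setup} recalls the spacetimes and finds all actions on them. Section~\ref{sec:charges} constructs the charges and proves (A). Section~\ref{sec:tower} proves (B) and (C), and Section~\ref{sec:lift} proves (D). There are three appendices. Appendix~\ref{app:inverse} derives what we need from the inverse problem, Appendix~\ref{app:bracket} constructs the bracket of charges on an arbitrary manifold, and Appendix~\ref{app:low} deals with the features special to $d\leq2$.

\section{Galilean spacetimes and their particle actions}
\label{sec:setup}

We begin by writing the ordinary and exotic spacetimes in a common form. We then pass to the space of geodesics, where both the symmetries and the actions are simple to describe.

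\subsection{Kinematical algebras and geodesics}
\label{sec:alg}

The kinematical algebra is a semidirect sum $\fk=\fl\ltimes\fn$. The subalgebra $\fl=\mathfrak{so}(d)\oplus\RR H$ contains the rotations $J_{ab}$ and the time translation. The abelian ideal $\fn$ is spanned by the translations $P_a$ and the boosts $B_a$. We have $[J_{ab},P_c]=\delta_{bc}P_a-\delta_{ac}P_b$, and similarly for $B_c$. Writing $P(y)=y^aP_a$ and $B(w)=w^aB_a$, the remaining brackets are
\begin{equation}\label{alg}
[H,B(w)]=-P(w),\qquad [H,P(y)]=B(\alpha y)+\beta P(y).
\end{equation}
The constant $\beta$ is always real. On an ordinary spacetime $\alpha$ is real too. On an exotic spacetime we identify $\RR^2$ with $\CC$, and $\alpha$ is a non-real complex number. The rotation $J=J_{12}$ then acts on vectors as multiplication by $-i$.

Let $F(t)$ solve $\ddot F+\beta\dot F+\alpha F=0$ with $F(0)=0$ and $\dot F(0)=1$. The simply connected group $\cK$ acts on the spacetime $\cM=\RR\times\RR^d$ through
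\begin{equation}\label{xi}
\xi_H=\partial_t,\quad \xi_{J_{ab}}=x^b\partial_a-x^a\partial_b,\quad
\xi_{P(y)}=(\dot Fy)^a\partial_a,\quad \xi_{B(w)}=(Fw)^a\partial_a .
\end{equation}
By a geodesic we always mean one that can be parametrized by $t$. The geodesics are the solutions of
\begin{equation}\label{geo}
\ddot x+\beta\dot x+\alpha x=0 .
\end{equation}
We take the following fact from \cite{FP,FGV}: for every galilean spacetime and every invariant connection on it, there are a basis and global coordinates in which \eqref{alg}--\eqref{geo} hold. For $d\geq3$ these are the formulae of \cite[Sections 2 and 3.1]{FGV}. For $d\leq2$ one has to change the basis used in \cite[Appendix~C]{FGV}, as we do in Appendix~\ref{app:low}. The term `Bargmann type' refers to this adapted basis.

\subsection{The space of motions}

Let $\cS$ be the space of solutions of \eqref{geo}. Each has the form $x(t)=\dot F(t)y+F(t)w$ for unique $y,w\in\RR^d$. Let $\cE$ be the space of initial data $(t,x,v)$, where $v=\dot x$. Since $\dot F^2-F\ddot F=e^{-\beta t}$, the projection $\pi:\cE\to\cS$ is
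\begin{equation}\label{yw}
y=e^{\beta t}(\dot Fx-Fv),\qquad w=e^{\beta t}(\dot Fv-\ddot Fx).
\end{equation}
Through \eqref{yw}, any function on $\cS$ is a conserved quantity.

We identify the solution $(y,w)$ with $\sigma=P(y)+B(w)\in\fn$. The transformations \eqref{xi} induce on $\cS$ the vector fields
\begin{equation}\label{Xi}
\Xi_N(\sigma)=N\quad(N\in\fn),\qquad \Xi_Z(\sigma)=[Z,\sigma]\quad(Z\in\fl).
\end{equation}
This is clear for all generators but $H$. For $H$ one has $\delta x=-\dot x=\dot F(\beta y-w)+F\alpha y$, which agrees with \eqref{alg}. As usual, $[\Xi_Z,\Xi_{Z'}]=-\Xi_{[Z,Z']}$.

The geodesics through an event $(t,x)$ form an affine subspace of $\cS$, which we call a \emph{pencil}. It is parallel to
\begin{equation}\label{Nt}
\fn_t=\{(y,w)\;:\;\dot F(t)y+F(t)w=0\}.
\end{equation}

\subsection{Actions as two-forms}
\label{sec:forms}

The Poincar\'e--Cartan form of a Lagrangian is $\Theta_L=L\,dt+L_{v^a}(dx^a-v^adt)$, where subscripts on $L$ denote derivatives. We recall in Appendix~\ref{app:inverse} that the relation
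\begin{equation}\label{OmL}
\pi^*\Omega_L=-d\Theta_L
\end{equation}
defines a $\cK$-equivariant linear bijection between actions and closed two-forms on $\cS$ that restrict to zero on every pencil. From now on we identify an action with its two-form.

These forms can be found explicitly. On an ordinary spacetime they are
\begin{equation}\label{ordforms}
\Omega=g_{ab}(y,w)\,dy^a\wedge dw^b,\qquad
g_{ab},\ \ \frac{\partial g_{ab}}{\partial y^c},\ \ \frac{\partial g_{ab}}{\partial w^c}\quad\text{totally symmetric},
\end{equation}
just as for the standard free particle (cf.~\cite{Henneaux}). On an exotic spacetime they are
\begin{equation}\label{exforms}
\Omega=\Re\big(\phi(y,w)\,dy\wedge dw\big),\qquad \phi\ \text{holomorphic on }\CC^2 .
\end{equation}

To derive this, note that the condition on pencils says that at each point $\Omega$ vanishes on all the subspaces $\fn_t$. For small $t$ the subspace $\fn_t$ is the graph $y=-G(t)w$, where $G=F/\dot F$. This function obeys $\dot G=1+\beta G+\alpha G^2$, so that
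\begin{equation}\label{G}
G=t+\tfrac{\beta}{2}t^2+\big(\tfrac{\beta^2}{6}+\tfrac{\alpha}{3}\big)t^3+O(t^4).
\end{equation}

In the ordinary case $G$ sweeps out a real interval. The three coefficients of the polynomial $\Omega(B_a-GP_a,B_b-GP_b)$ in $G$ must therefore vanish. This leaves $\Omega=g_{ab}\,dy^a\wedge dw^b$ with $g_{ab}$ symmetric, and such a form vanishes on every $\fn_t$. The other two conditions in \eqref{ordforms} express $d\Omega=0$.

In the exotic case $\fn_t$ is a complex line in $\CC^2$. A real two-form is the sum of a term $\Re(\phi\,dy\wedge dw)$, which vanishes on all complex lines, and a form of type $(1,1)$. The restriction of the latter to $\fn_t$ is a real linear combination of the functions
\[
1,\qquad \Re G,\qquad |G|^2,\qquad \Im G ,
\]
whose coefficients are its four real components. Since $\beta$ is real and $\Im\alpha\neq0$, equation \eqref{G} shows that these functions vanish at $t=0$ to orders exactly $0,1,2,3$. They are thus linearly independent, and the $(1,1)$ part is zero. Finally, the $(2,1)$ part of $d\Omega$ is $\frac12\bar\partial\phi\wedge dy\wedge dw$ and the rest is its conjugate. Hence $\Omega$ is closed precisely when $\phi$ is holomorphic.

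By \eqref{OmL}, the kinetic matrix of an action is $L_{v^av^b}=\pi^*\Omega_L(\partial_{x^a},\partial_{v^b})$. Using \eqref{yw}, it equals $e^{\beta t}g_{ab}$ in the ordinary case. In the exotic case it is the matrix of the quadratic form $z\mapsto\Re(e^{\beta t}\phi\,z^2)$, which is traceless. An action is therefore determined by its kinetic matrix, and no action on an exotic spacetime has a definite kinetic term.

The Lagrangians themselves can be written down. Given a function $\rho(y,w)$ of two scalar variables, put $\kappa(t,x,v)=e^{\beta t}\rho(y,w)$, using \eqref{yw} with scalar $x$ and $v$, and define
\begin{equation}\label{Lrho}
L_\rho=\int_0^v(v-v')\,\kappa(t,x,v')\,dv'-\alpha\int_0^xx'\,\kappa(t,x',0)\,dx' .
\end{equation}
Evaluate the Euler--Lagrange expression of $L_\rho$ using \eqref{geo}. The result vanishes at $v=0$, and its $v$-derivative is $d\kappa/dt-\beta\kappa=0$. So $L_\rho$ is an action for the scalar equation, with kinetic coefficient $\kappa$. It follows that \eqref{exforms} has the Lagrangian $\Re L_\phi$, with complex arguments. It also follows that, in the ordinary case, $L_\rho(t,n\cdot x,n\cdot v)$ is a Lagrangian for
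\begin{equation}\label{ridge}
\Omega[n,\rho]=\rho(n\cdot y,n\cdot w)\;d(n\cdot y)\wedge d(n\cdot w),\qquad n\in\RR^d .
\end{equation}

By \eqref{ordforms}, every derivative of $g_{ab}$ is totally symmetric in all of its indices. The actions for which $g_{ab}$ is a polynomial, homogeneous of degree $p$ in $y$ and $q$ in $w$, therefore correspond to the symmetric tensors of rank $p+q+2$. For $\rho=y^pw^q/p!q!$ the tensor of \eqref{ridge} is $n^{\otimes(p+q+2)}$. Such powers span the symmetric tensors, so the forms \eqref{ridge} span all polynomial actions.

\section{Covariant families and conserved charges}
\label{sec:charges}

In this section we prove (A). We first compute the charge algebra of a covariant family, and then show how to recover the family from the algebra.

\subsection{From actions to charges}
\label{sec:tocharges}

Let $\cF$ be a covariant family and put $U=\cF^*$. We assemble the family into one $U$-valued two-form $\bO$, defined by $\langle\mu,\bO\rangle=\mu$ for $\mu\in\cF$. Covariance means that
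\begin{equation}\label{cov}
\cL_{\Xi_Z}\bO=s_Z\bO,\qquad Z\in\fk,
\end{equation}
for unique constant endomorphisms $s_Z$ of $U$. They form a representation of $\fk$, because $\cL_{\Xi_Z}\cL_{\Xi_{Z'}}\bO=s_{Z'}s_Z\bO$. Since $\fn$ acts by translations, \eqref{cov} integrates to
\begin{equation}\label{exp}
\bO_\sigma=e^{s_\sigma}\bO_0 .
\end{equation}

The Poincar\'e lemma gives $\bO=d\bt$ with $\bt_\sigma=\int_0^1r\,\bO_{r\sigma}(\sigma,\cdot)\,dr$. By \eqref{cov} the one-form $i_{\Xi_Z}\bO-s_Z\bt$ is closed, so it equals $df_Z$ for a unique $U$-valued function with $f_Z(0)=0$. As $\bt$ vanishes along rays from the origin, this function is
\begin{equation}\label{charge}
f_Z(\sigma)=\int_0^1\bO_{r\sigma}\big(\Xi_Z(r\sigma),\sigma\big)\,dr .
\end{equation}
We call $f_Z$ the charge of $Z$; its Noether form is given in \eqref{noether} below. It is conserved because it is a function on $\cS$. The homogeneity condition on the Hamiltonian used in \cite{FGV} is not needed.

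In Appendix~\ref{app:bracket} we show that the triples $(X,s,f)$ with $i_X\bO=s\bt+df$ form a Lie algebra under
\begin{equation}\label{bracket}
\dpb{(X_1,s_1,f_1)}{(X_2,s_2,f_2)}
=\Big(-[X_1,X_2],\ [s_1,s_2],\ \bO(X_1,X_2)+s_1f_2-s_2f_1\Big).
\end{equation}
Write $\mathbf Q_Z=(\Xi_Z,s_Z,f_Z)$, and identify $u\in U$ with the constant charge $(0,0,u)$. The triples $\dpb{\mathbf Q_Z}{\mathbf Q_{Z'}}$ and $\mathbf Q_{[Z,Z']}$ share their first two entries, so their last entries differ by a constant. Evaluating it at $\sigma=0$ gives
\begin{equation}\label{closure}
\dpb{\mathbf Q_Z}{\mathbf Q_{Z'}}=\mathbf Q_{[Z,Z']}+\bO_0(\Xi_Z,\Xi_{Z'}),\qquad
\dpb{\mathbf Q_Z}{u}=s_Zu,\qquad \dpb{u}{u'}=0 .
\end{equation}

This is an extension of Bargmann type. Indeed, $\Xi_Z(0)=0$ for $Z\in\fl$, and by \eqref{ordforms} and \eqref{exforms} the form $\bO_0$ vanishes on two translations and on two boosts. So only $[P_a,B_b]$ is modified. Moreover, if $\mu\in\cF$ annihilates the submodule of $U$ generated by the values of $\bO_0$, then $\mu=\langle\mu,\bO\rangle=0$ by \eqref{exp}. That submodule is therefore all of $U$.

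\subsection{From extensions to actions}

Conversely, let $\fk\oplus U$ be an extension of Bargmann type. Let $s$ be the representation of $\fk$ on $U$, and let $c(N,N')\in U$ be the bracket of $N,N'\in\fn$. The Jacobi identity gives
\begin{align}
s_{N_1}c(N_2,N_3)+\text{cyclic}&=0,\label{jac1}\\
c([Z,N_1],N_2)+c(N_1,[Z,N_2])&=s_Z\,c(N_1,N_2),\qquad Z\in\fl.\label{jac2}
\end{align}
Guided by \eqref{exp}, we define $\bO_\sigma=e^{s_\sigma}c$. The $s_N$ commute with one another, so \eqref{cov} holds for elements of $\fn$, and $d\bO=0$ by \eqref{jac1}. For $Z\in\fl$, equations \eqref{Xi} and \eqref{jac2} give
\begin{equation}
(\cL_{\Xi_Z}\bO)_\sigma=e^{s_\sigma}\big(s_{[Z,\sigma]}+s_Z\big)c=s_Z\,e^{s_\sigma}c .
\end{equation}
The last step uses $e^{-s_\sigma}s_Ze^{s_\sigma}=s_Z+s_{[Z,\sigma]}$, which holds because $\fn$ is an abelian ideal. Thus \eqref{cov} holds for all of $\fk$, and the span $\cF$ of the components of $\bO$ is $\cK$-stable.

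The pencils at $t=0$ are parallel to the span of the boosts, on which $c$ vanishes. Every member of $\cF$ therefore vanishes on these pencils. Time translations carry them to all other pencils, so every member of $\cF$ is an action.

Finally, consider the map $U^*\to\cF$ given by $\mu\mapsto\langle\mu,\bO\rangle$. Its kernel is a submodule of $U^*$ that annihilates the values of $c$. These values generate $U$, so the kernel is zero. Hence $U\cong\cF^*$, and the charge algebra \eqref{closure} of $\cF$ is the extension we started from. In the other direction, \eqref{exp} shows that a family is recovered from its charge algebra. This proves (A).

\section{The universal Bargmann extension}
\label{sec:tower}

We now find all extensions of Bargmann type. After constructing the algebra of which they are quotients, we examine the smallest ones and then enumerate the others.

\subsection{The tower of masses}
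\label{sec:masses}

On an ordinary spacetime, let $\fm$ be spanned by the independent components of totally symmetric tensors $M^{p,q}_{a_1\cdots a_{p+q+2}}$, one tensor for each pair $p,q\geq0$. These generators commute with each other and transform as tensors under rotations. Writing $A$ for a string of indices, the other new brackets of $\fk_\infty=\fk\oplus\fm$ are
\begin{equation}\label{tower}
\begin{gathered}
{}[P_a,B_b]=M^{0,0}_{ab},\qquad [P_a,M^{p,q}_A]=M^{p+1,q}_{aA},\qquad [B_a,M^{p,q}_A]=M^{p,q+1}_{aA},\\
[H,M^{p,q}_A]=(p+1)\beta\,M^{p,q}_A+p\,\alpha\,M^{p-1,q+1}_A-q\,M^{p+1,q-1}_A .
\end{gathered}
\end{equation}
On an exotic spacetime we take instead $\fm=\bigoplus_{p,q}\CC M^{p,q}$, an abelian ideal on which $\fk$ acts complex linearly. The bracket with $H$ is as in \eqref{tower}, and for $a,b\in\CC$
\begin{equation}\label{towerC}
\begin{gathered}
{}[P(a),B(b)]=ab\,M^{0,0},\qquad [P(a),M^{p,q}]=a\,M^{p+1,q},\qquad [B(b),M^{p,q}]=b\,M^{p,q+1},\\
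[J,M^{p,q}]=-i(p+q+2)\,M^{p,q}.
\end{gathered}
\end{equation}
We claim that \emph{$\fk_\infty$ is a Lie algebra, and that the extensions of Bargmann type correspond bijectively to its ideals of finite codimension contained in $\fm$.}

To see this, take any covariant family $\cF$ and let $M^{p,q}\in U=\cF^*$ be the Taylor coefficients at the origin,
\begin{equation}\label{taylor}
\big\langle\Omega,\,M^{p,q}_{ab\,c_1\cdots c_p\,e_1\cdots e_q}\big\rangle
=\frac{\partial^{p+q}g_{ab}}{\partial y^{c_1}\cdots\partial y^{c_p}\,\partial w^{e_1}\cdots\partial w^{e_q}}(0).
\end{equation}
They are totally symmetric by \eqref{ordforms}. In the exotic case we put $\langle\Omega,aM^{p,q}\rangle=\Re\big(a\,\partial_y^p\partial_w^q\phi(0)\big)$ instead. Since $P$ and $B$ act on $\cF$ as $\partial_y$ and $\partial_w$, the first lines of \eqref{tower} and \eqref{towerC} hold in the charge algebra \eqref{closure}. Next,
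\[
[H,[P(y),B(w)]]=[B(\alpha y)+\beta P(y),B(w)]-[P(y),P(w)]=\beta\,[P(y),B(w)] .
\]
The brackets with $H$ and with the rotations then follow from the Leibniz rule, because $M^{p,q}$ is obtained from $M^{0,0}$ by $p$ translations and $q$ boosts. The $M^{p,q}$ span $U$, since the $[P_a,B_b]$ generate it.

Now apply this to the space of all actions whose two-forms are polynomial of degree at most $k$. This is a covariant family, as the vector fields \eqref{Xi} are affine. In it the components of the $M^{p,q}$ with $p+q\leq k$ are independent, and the others vanish. Any one Jacobi identity of $\fk_\infty$ involves finitely many generators, so it can be checked in this family for large $k$. Hence $\fk_\infty$ is a Lie algebra.

By (A), every extension of Bargmann type is then a quotient of $\fk_\infty$. The kernel consists of the linear relations among the iterated brackets of the $P_a$ and $B_a$, so it is determined by the extension. Conversely, any quotient by an ideal of finite codimension contained in $\fm$ is of Bargmann type. This proves the claim.

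Unless $d=1$ and $\alpha=0$, \emph{every covariant family is polynomial}, so that only finitely many $M^{p,q}$ survive in each quotient. Indeed, for $Z\in\fk$, $N,N'\in\fn$ and $k\geq0$,
\begin{equation}\label{trace}
\tr\big(s_{[Z,N']}\,s_N^k\big)=\tr\big(s_Z\,[s_{N'},s_N^k]\big)=0 .
\end{equation}
If $N\in[\fk,\fn]$, it follows that $\tr s_N^{k+1}=0$ for all $k$, so $s_N$ is nilpotent. When $d\geq2$ or $\alpha\neq0$ we have $[\fk,\fn]=\fn$, and the series \eqref{exp} terminates. The Lagrangians built from \eqref{Lrho} are then polynomial in $x$ and $v$. The remaining case is treated in Appendix~\ref{app:d1}.

\subsection{Uniqueness of the BCK action and the complex mass}
\label{sec:minimal}

We continue to exclude the case $d=1$, $\alpha=0$. Differentiating a nonzero polynomial form sufficiently often gives a nonzero constant form. Every nonzero family therefore contains a nonzero family of constant forms.

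On an ordinary spacetime the constant forms are the symmetric matrices $g_{ab}$, on which $H$ acts as multiplication by $\beta$. Under rotations they split into the multiples of $\delta_{ab}$ and, for $d\geq2$, the traceless matrices. The traceless part is irreducible and has dimension at least two. Hence \emph{the only one-dimensional family is $g_{ab}=m\delta_{ab}$}. This is the BCK action \eqref{BCK}, and \eqref{closure} becomes \eqref{barg}. Its charges per unit mass are
\begin{equation}\label{BCKcharges}
\begin{gathered}
f_{P_a}=w^a,\qquad f_{B_a}=-y^a,\qquad f_{J_{ab}}=y^bw^a-y^aw^b,\\
f_H=-\tfrac12\big(w\cdot w-\beta\,y\cdot w+\alpha\,y\cdot y\big),
\end{gathered}
\end{equation}
in agreement with \cite{FGV}.

On an exotic spacetime the constant forms are $\Re(\mu\,dy\wedge dw)$ with $\mu\in\CC$. They have the Lagrangians
\begin{equation}\label{Lmu}
L=\tfrac12e^{\beta t}\,\Re\big(\mu\,(\dot x^2-\alpha x^2)\big),\qquad x\in\CC .
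\end{equation}
The rotation $J$ multiplies $\mu$ by $-2i$, so this real two-dimensional family is irreducible. Thus \emph{every nonzero family contains \eqref{Lmu}, and there is no nonzero homothetic action}. Here $U=\CC$, with $\langle\mu,u\rangle=\Re(\mu u)$ and $\bO=dy\wedge dw$. The nonzero weights are $s_H=\beta$ and $s_J=-2i$, and \eqref{charge} gives the complex charges
\begin{equation}\label{Ccharges}
f_{P(a)}=aw,\qquad f_{B(b)}=-by,\qquad f_J=0,\qquad f_H=-\tfrac12\big(w^2-\beta yw+\alpha y^2\big).
\end{equation}
The rotation is thus represented entirely by its weight. Under \eqref{bracket} these charges reproduce $\fk$, with the new brackets
\begin{equation}\label{Cbarg}
[P(a),B(b)]=ab\,M,\qquad [H,M]=\beta M,\qquad [J,M]=-2iM .
\end{equation}
This solves the problem posed in \cite[Appendix~C]{FGV} and completes the proof of (C).

We add two remarks on the equations of motion. First, each of the minimal families above contains an action with invertible kinetic matrix. The Euler--Lagrange equations of a nonzero family are therefore equivalent to \eqref{geo}.

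Second, for $d\geq2$, a homothetic Lagrangian with invertible kinetic matrix automatically has the geodesics as extremals. The acceleration it prescribes differs from that of \eqref{geo} by a $\cK$-invariant vector field on $\cE$ along the $v$-directions. Rotational invariance makes this field vanish at $(0,0,0)$, and $\cK$ acts transitively on $\cE$. So kinematical symmetry alone singles out the BCK Lagrangian.

\subsection{Enumeration of the families}
\label{sec:enum}

The time translation acts on $\phi$ in \eqref{exforms}, and on $\rho$ in \eqref{ridge}, through the operator
\begin{equation}
D=\beta+(\beta y-w)\partial_y+\alpha y\,\partial_w .
\end{equation}
Let $\nu_\pm$ be the roots of $\nu^2-\beta\nu+\alpha$, and put $e_\pm=w-\nu_\pm y$. If the roots are distinct, the $e_\pm$ are linear coordinates and
\begin{equation}\label{eigen}
D\big(e_+^pe_-^q\big)=\big((p+1)\nu_++(q+1)\nu_-\big)\,e_+^pe_-^q .
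\end{equation}

\emph{On an exotic spacetime, the covariant families are the complex spans of the monomials $\phi=e_+^pe_-^q$, where $(p,q)$ runs over the boxes of a Young diagram.} By a Young diagram we mean a finite set of pairs of non-negative integers that is closed under lowering either entry. A single box gives \eqref{Cbarg}.

To prove this, recall that $J$ multiplies the degree $k$ part of $\phi$ by $-i(k+2)$. On polynomials of bounded degree, multiplication by $i$ and the projections onto each degree are therefore real polynomials in this operator. So a family is a graded complex subspace. Since $\alpha$ is not real we have $\nu_+\neq\nu_-$, and the eigenvalues \eqref{eigen} are distinct within each degree. A family is thus spanned by monomials. Stability under $\fn$ means stability under $\partial/\partial e_\pm$, which is the Young diagram condition.

Next take $d\geq3$. Let $\cY_\ell$ be the space of real spherical harmonics of degree $\ell$ on $S^{d-1}$. For $h\in\cY_\ell$ consider the average\footnote{Similar averages appear in the Crofton formulae for Hilbert's fourth problem; see \cite{AP}.}
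\begin{equation}
\Omega[h,\rho]=\int_{S^{d-1}}h(n)\,\Omega[n,\rho]\,dn .
\end{equation}
If $\rho$ is a monomial of degree $k$, the tensor of this form is proportional to $\int h(n)\,n^{\otimes(k+2)}dn$. The homogeneous polynomials of degree $k+2$ restrict on the sphere to $\cY_{k+2}\oplus\cY_k\oplus\cdots$. The integral maps this sum isomorphically onto the symmetric tensors, and it annihilates all other harmonics.

The space of polynomial actions is therefore $\bigoplus_\ell\cY_\ell\otimes R_\ell$. Here $R_\ell\subset\RR[y,w]$ is spanned by the monomials whose degree $k$ satisfies $k+2-\ell\in\{0,2,4,\dots\}$. Let $\mathrm{pr}_\ell$ be the projection that deletes all other monomials.

The $\cY_\ell$ are absolutely irreducible and pairwise inequivalent under rotations. A rotation-invariant subspace thus has the form $\bigoplus_\ell\cY_\ell\otimes E_\ell$, with $E_\ell\subset R_\ell$. The generators $H$, $P_a$ and $B_a$ send $\Omega[h,\rho]$ to
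\[
\Omega[h,D\rho],\qquad \Omega[n_ah,\partial_y\rho],\qquad \Omega[n_ah,\partial_w\rho],
\]
and the products $n_ah$ span $\cY_{\ell+1}\oplus\cY_{\ell-1}$, where $\cY_{-1}=0$. Hence \emph{for $d\geq3$ the covariant families are the sequences $(E_\ell)$ of finite total dimension such that}
\begin{equation}\label{El}
DE_\ell\subset E_\ell,\qquad
\mathrm{pr}_{\ell'}\big(\partial_yE_\ell+\partial_wE_\ell\big)\subset E_{\ell'}\quad\text{for }\ \ell'=\ell\pm1\geq0 .
\end{equation}

Torsion typically makes this list discrete. Suppose that $\nu_+$ and $\nu_-$ are linearly independent over $\mathbb Q$. In the parametrization of \cite{FP,FGV}, this holds on all torsional AdS spacetimes, where $\nu_\pm=\chi\pm i$ with $\chi>0$. It also holds on the torsional dS spacetimes with irrational $\gamma$, where the roots are $1$ and $\gamma$. All eigenvalues \eqref{eigen} are then distinct, so each $E_\ell\otimes\CC$ is spanned by monomials $e_+^pe_-^q$.

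Call a triple $(p,q,\ell)$ of non-negative integers \emph{allowed} if $p+q+2-\ell\in\{0,2,4,\dots\}$. By \eqref{El}, the families correspond to the finite sets of allowed triples that are closed under
\begin{equation}
(p,q,\ell)\mapsto(p-1,q,\ell\pm1),\qquad (p,q,\ell)\mapsto(p,q-1,\ell\pm1),
\end{equation}
whenever the result is allowed. In the AdS case $e_-=\bar e_+$, so reality also requires the set to be symmetric under $p\leftrightarrow q$. The extension \eqref{barg} is the set $\{(0,0,0)\}$. This completes the proof of (B).

\section{Eisenhart lift and elementary particles}
\label{sec:lift}

The Bargmann extension acts on a spacetime with one extra coordinate, which records the action along a trajectory \cite{Eisenhart,DBKP}; see \cite{CDGH,FGV} for the damped oscillator. We extend this to all covariant families, and then compare geodesic particles with coadjoint orbits.

\subsection{The lift of a covariant family}

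Choose a $U$-valued Lagrangian $\bL$ for $\bO$. By \eqref{cov}, its variation under $Z\in\fk$ is $s_Z\bL+dK_Z/dt$, for some function $K_Z:\cM\to U$. On $\cM\times U$ define
\begin{equation}\label{liftxi}
\hat\xi_Z=\xi_Z+(s_Z\hat u+K_Z)\cdot\partial_{\hat u},
\end{equation}
where $\hat u$ is the coordinate on $U$. \emph{Together with the translations of $U$, these vector fields form an algebra anti-isomorphic to the charge algebra \eqref{closure}.}

To see this, lift each geodesic to $\cM\times U$ by solving $d\hat u/dt=\bL$. The fields \eqref{liftxi} preserve this equation, so they permute the lifted curves. By \eqref{OmL} we can write $\Theta_{\bL}+\pi^*\bt=d\Sigma$ on $\cE$, and then $d\Sigma/dt=\bL$ along geodesics. The lifted curves are thus labelled by $(\sigma,u)\in\cS\times U$, where $u=\hat u-\Sigma$. Consider the one-form
\begin{equation}
\eta=d\hat u-\Theta_{\bL}=du+\bt .
\end{equation}
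The variation of $\Theta_{\bL}$ under $Z$ is $s_Z\Theta_{\bL}+dK_Z$, so that of $\eta$ is $s_Z\eta$. By Appendix~\ref{app:bracket}, the vector field induced on $\cS\times U$ is the lift of a triple $(\Xi_Z,s_Z,f)$. After adjusting the constant in $K_Z$ we have $f=f_Z$, that is,
\begin{equation}\label{noether}
f_Z=\Theta_{\bL}(\xi_Z)-K_Z-s_Z\Sigma .
\end{equation}
This is Noether's expression, corrected by a multiple of the action along the trajectory. The commutators of the induced fields are given by \eqref{bracket} with the opposite sign. They determine the commutators on $\cM\times U$, because a vector field that is tangent to every lifted curve is zero. This proves the claim.

For the BCK family, the lifted curves are null for the metric
\begin{equation}
ds^2=-2\,d\hat u\,dt+e^{\beta t}\big(dx^2-\alpha x^2dt^2\big)
\end{equation}
of \cite{FGV}. For the family \eqref{Lmu} the same formula holds with $x$, $\hat u$ and $\alpha$ complex. It then defines a complex-valued quadratic form on a five-dimensional manifold. In both cases $ds^2=-2\,dt\,(d\hat u-\bL\,dt)$, so that $\cL_{\hat\xi_Z}ds^2=s_Z\,ds^2$. The algebra \eqref{Cbarg} therefore acts by homotheties with complex weights.

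\subsection{Coadjoint orbits}

An elementary system in the sense of Souriau is a symplectic manifold on which $\cK$ acts transitively by symplectomorphisms. The group acts transitively on $\cS$, but \emph{$\cS$ has an invariant symplectic form if and only if the spacetime is ordinary and $\beta=0$.}

In that case $dy^a\wedge dw^a$ is such a form. Conversely, an invariant symplectic form is constant, by invariance under $\fn$. Its volume form is preserved by $\Xi_H$, whose divergence is $\beta$ times $d$. Hence $\beta=0$. On an exotic spacetime, rotational invariance also forces the form to be of type $(1,1)$. When $\beta=0$, the eigenvalues of $H$ on constant $(1,1)$-forms are $\pm\nu\pm\bar\nu$, where $\nu^2=-\alpha$. None of them vanishes, because $\alpha$ is not real, and so there is no invariant form.

The obstruction disappears if the masses are treated as dynamical variables, as was done for the Galilei group in \cite{Giulini}. For a covariant family, let $\cP$ be the open set of points $(\sigma,u,\mu)\in\cS\times U\times U^*$ at which $\langle\mu,\bO_\sigma\rangle$ is non-degenerate. By Appendix~\ref{app:bracket}, the form $d\langle\mu,\eta\rangle$ is symplectic on $\cP$, and \emph{the functions
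\begin{equation}\label{Q}
Q_Z=\langle\mu,f_Z-s_Zu\rangle\quad(Z\in\fk),\qquad Q_M=\langle\mu,M\rangle\quad(M\in U)
\end{equation}
realize the extension under the usual Poisson bracket.}

Now let $\beta\neq0$. For the BCK family we have $\cP=\cS\times\RR\times\RR^\times$, and for the family \eqref{Lmu} we have $\cP=\cS\times\CC\times\CC^\times$. In both cases \emph{each connected component of $\cP$ is a coadjoint orbit of the extended group}, of dimension $2d+2$ and $8$ respectively.

Indeed, $\bO$ is constant for these families, so the hamiltonian vector fields \eqref{tildeX} of the functions \eqref{Q} are affine and integrate to a group action. Those of $\fn\oplus U$ span the directions of $\sigma$ and $u$. The generator $H$ rescales $\mu$, and in the exotic case $J$ rotates it. The action is therefore transitive on each component. The equivariant momentum map \eqref{Q} is also injective. By \eqref{BCKcharges} and \eqref{Ccharges}, the $Q_M$ determine $\mu$, and the charges of $\fn$ then determine $\sigma$. Finally $Q_H$ determines $u$, together with $Q_J$ in the exotic case. So the momentum map identifies each component with an orbit, which completes the proof of (D).

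On a torsional ordinary spacetime, then, all positive masses belong to a single elementary system. The space of geodesics is obtained from it by fixing $\mu$ and taking the quotient by translations of $u$.

\appendix

\section{Lagrangians and two-forms}
\label{app:inverse}

We include a proof of the correspondence \eqref{OmL}, which is a version of the geometric Helmholtz conditions \cite{Henneaux,CPT}. Let $\Gamma=\partial_t+v\cdot\partial_x-(\beta v+\alpha x)\cdot\partial_v$, whose integral curves are the fibres of $\pi$, and put $\vartheta^a=dx^a-v^adt$. Cartan's formula gives
\begin{equation}
i_\Gamma d\Theta_L=\big(\Gamma(L_{v^a})-L_{x^a}\big)\vartheta^a .
\end{equation}
All geodesics are therefore extremals of $L$ precisely when $i_\Gamma d\Theta_L=0$, that is, when $-d\Theta_L$ descends to a closed form $\Omega_L$ on $\cS$. The form $\Theta_L$ vanishes on the subspaces of constant $(t,x)$, which $\pi$ maps diffeomorphically onto the pencils. So $\Omega_L$ vanishes on pencils. The group $\cK$ acts by point transformations that preserve $dt$, and these commute with $L\mapsto\Theta_L$. This gives equivariance.

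If $\Omega_L=0$, then $\Theta_L=dW$ for some function $W$. Since $\Theta_L$ has no $dv$ terms, $W$ depends only on $(t,x)$, and $L=\Theta_L(\Gamma)$ is a total derivative. Conversely, the total derivative of $W(t,x)$ has Poincar\'e--Cartan form $dW$.

Finally, let $\Omega$ be closed and vanish on pencils. Write $\pi^*\Omega=-d\Theta'$. The form $\Theta'$ is closed on each subspace of constant $(t,x)$. Let $W(t,x,v)$ be its integral along the segment from $(t,x,0)$ to $(t,x,v)$. Then $\Theta=\Theta'-dW$ has no $dv$ terms, so $\Theta=L\,dt+p_a\vartheta^a$ for some functions $L$ and $p_a$. Now
\begin{equation}
0=d\Theta(\partial_{v^a},\Gamma)=L_{v^a}-\Theta\big([\partial_{v^a},\Gamma]\big)=L_{v^a}-p_a .
\end{equation}
Hence $\Theta=\Theta_L$ and $\Omega=\Omega_L$.

\section{Vector-valued homotheties}
\label{app:bracket}

In this appendix $\cS$ is any connected manifold, $U$ is a finite-dimensional vector space and $\bO=d\bt$ is a $U$-valued two-form. We consider triples consisting of a vector field $X$, a constant $s\in\End U$ and a function $f:\cS\to U$, subject to
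\begin{equation}\label{triple}
i_X\bO=s\bt+df .
\end{equation}
To derive \eqref{bracket} we imitate prequantization \cite{Souriau}. On $\cS\times U$ put $\eta=du+\bt$, and associate to a triple the vector field
\begin{equation}\label{hatX}
\hat X=X+\big(su-f-\bt(X)\big)\cdot\partial_u ,\qquad\text{so that}\quad \eta(\hat X)=su-f .
\end{equation}
Cartan's formula and \eqref{triple} give $\cL_{\hat X}\eta=s\eta$. Conversely, suppose that $\hat X$ projects to $X$ and satisfies $\cL_{\hat X}\eta=s\eta$. Then $f=su-\eta(\hat X)$ obeys \eqref{triple}, and in particular does not depend on $u$. Triples thus correspond bijectively to projectable vector fields that multiply $\eta$ by a constant endomorphism.

These vector fields are closed under commutators. The field $-[\hat X_1,\hat X_2]$ projects to $-[X_1,X_2]$ and has weight $[s_1,s_2]$. Using \eqref{triple} and \eqref{hatX}, we also find
\begin{equation}\label{comm}
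\begin{split}
\eta\big([\hat X_1,\hat X_2]\big)&=\hat X_1(s_2u-f_2)-s_1(s_2u-f_2)\\
&=s_2(s_1u-f_1)+\bO(X_1,X_2)-s_1(s_2u-f_2)\\
&=-[s_1,s_2]\,u+\bO(X_1,X_2)+s_1f_2-s_2f_1 .
\end{split}
\end{equation}
So $-[\hat X_1,\hat X_2]$ corresponds to the right-hand side of \eqref{bracket}. This proves closure and the Jacobi identity together.

If $U=\RR$ and $\bO$ is symplectic, define $E$ by $i_E\bO=\bt$. Then $X=sE+X_f$, where $X_f$ is the hamiltonian vector field of $f$. The last entry of \eqref{bracket} becomes
\[
\{f_1,f_2\}+s_1(f_2-Ef_2)-s_2(f_1-Ef_1),
\]
which is the bracket of \cite[Appendix~B]{FGV}.

Now adjoin $\mu\in U^*$ and put $\lambda=\langle\mu,\eta\rangle$. The two-form $d\lambda=\langle d\mu\wedge\eta\rangle+\langle\mu,\bO\rangle$ is non-degenerate exactly where $\langle\mu,\bO\rangle$ is non-degenerate on $\cS$. The vector field
\begin{equation}\label{tildeX}
\tilde X=\hat X-(s^T\mu)\cdot\partial_\mu
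\end{equation}
preserves $\lambda$. Hence $i_{\tilde X}d\lambda=dQ$, with $Q=-\lambda(\tilde X)=\langle\mu,f-su\rangle$. The Poisson bracket of two such functions is
\[
\{Q_1,Q_2\}=d\lambda(\tilde X_1,\tilde X_2)=-\tilde X_1Q_2=\lambda\big([\tilde X_1,\tilde X_2]\big).
\]
By \eqref{comm}, this is the function $Q$ of the triple \eqref{bracket}.

\section{One and two space dimensions}
\label{app:low}

Here we bring the low dimensional cases of \cite[Appendix~C]{FGV} to the form used in Section~\ref{sec:alg}, and we complete the list of families for $d=1$.

\subsection{$d=2$}

The ordinary spacetimes need no change. For S12$_{\gamma,\chi}$, it is shown in \cite{FGV} that \eqref{alg}--\eqref{geo} hold in complex notation, for every invariant connection, with the two complex constants $\alpha_0=\gamma-i\chi$ and $\beta_0=1+\gamma-i\chi$. Denote the generators and the coordinate used there by $H_0$, $P_0$ and $z$. We put
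\begin{equation}
H=H_0-\tfrac{\chi}{2}J,\qquad P(y)=-[H,B(y)]=P_0(y)-B\big(\tfrac{i\chi}{2}y\big),\qquad x=e^{-i\chi t/2}z .
\end{equation}
The eigenvalues of $\ad H_0$ on $\fn=\CC^2$ are $1$ and $\gamma-i\chi$. Those of $\ad H$ are shifted by $i\chi/2$. Substitution gives \eqref{alg}--\eqref{geo} with
\begin{equation}
\beta=1+\gamma,\qquad \alpha=\big(1+\tfrac{i\chi}{2}\big)\big(\gamma-\tfrac{i\chi}{2}\big).
\end{equation}
Thus $\beta$ is real and $\Im\alpha=\frac12\chi(\gamma-1)$. The spacetime is exotic when $\chi\neq0$ and $\gamma\neq1$, and otherwise reduces to an ordinary one. In the original basis, \eqref{Cbarg} gives $[H_0,M]=(1+\gamma-i\chi)M$.

Comparing kinetic matrices shows that the actions $S_\theta$ of \cite{FGV} are \eqref{Lmu} with $\mu=me^{-i\theta}$. They are described there as rotation invariant. This needs a correction, since a rotation shifts $\theta$ by twice its angle.

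\subsection{$d=1$}
\label{app:d1}

For $d=1$ the geodesic equation of an invariant connection is $\ddot x+\beta\dot x+\alpha x=\psi$, where $\psi$ is an arbitrary constant \cite{FGV}. One solution is $x_0(t)=\psi\int_0^tF$. The coordinate $x'=x-x_0(t)$ then obeys \eqref{geo}, and $\partial_t$ at fixed $x'$ equals $\xi_H+\psi\xi_B$. So \eqref{alg}--\eqref{geo} hold for the coordinate $x'$ and the basis $H'=H+\psi B$, $P$, $B$.

In particular, for the BCK family the original time translation $H$ has weight $\beta$ and the charge
\begin{equation}
f_H=f_{H'}-\psi f_B=-\tfrac12\big(w^2-\beta yw+\alpha y^2\big)+\psi y ,
\end{equation}
where $y$ and $w$ are computed from $x'$ by \eqref{yw}. This is valid for all values of the parameters. It includes the case $\alpha=0$, $\beta\psi\neq0$, for which the method of \cite{FGV} gives no charge.

It remains to describe the families when $\alpha=0$. Now $[\fk,\fn]=\RR P$, so \eqref{trace} makes $s_P$ nilpotent but does not restrict $s_B$. By \eqref{exp}, the members of a family are the forms $\rho\,dy\wedge dw$ in which $\rho$ is a real finite sum of terms $e^{\zeta w}\rho_\zeta(y,w)$, with $\zeta\in\CC$ and $\rho_\zeta$ polynomial. Conversely, each such form lies in a covariant family, because $\Xi_H=(\beta y-w)\partial_y$ preserves $\zeta$ and does not raise the degree of $\rho_\zeta$.

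The one-dimensional families are given by $\rho=e^{\zeta w}$ with $\zeta$ real. Since $w=v+\beta x'$ in this case, \eqref{Lrho} yields
\begin{equation}
L=e^{\beta t+\zeta\beta x'}\,\frac{e^{\zeta v}-1-\zeta v}{\zeta^2},\qquad v=\dot x' .
\end{equation}
This reduces to the BCK Lagrangian as $\zeta\to0$. Its charge algebra has the brackets \eqref{barg}, with $H'$ in place of $H$, together with $[B,M]=\zeta M$. It is the only case in which a boost rescales the mass.

\end{document}
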